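\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Analytic smoothing and unique continuation for fractional KdV]{Analytic smoothing and two-time unique continuation for the generalized fractional KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized fractional KdV equation with dispersion $0<a\le 2$ and polynomial nonlinearity, in any dimension $d\ge1$. If the initial datum is uniformly analytic on a half-space $\{x_1>b\}$ up to an error of size $\exp(-\delta x_1^{1/a})$, we prove that the solution is real analytic on all of $\R^d$ at every later time. The exponent $1/a$ is optimal. Consequently, a solution that vanishes on such a half-space at one time, and on a set of positive measure at a later time, is zero. We also prove an uncertainty principle of Hardy type: for $0<a<2$, no nonzero solution decays like $\exp(-Ax_1^{1+1/a})$, with $A$ large, at two different times. The proofs require neither integrability nor smallness, and they also apply to the intermediate long wave equation.
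\end{abstract}

\maketitle

\section{Introduction}

This paper deals with real solutions of the initial value problem for the generalized fractional Korteweg--de Vries equation (fKdV)
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\p_tu-\p_{x_1}D^au+\p_{x_1}f(u)=0,\qquad x=(x_1,x')\in\R\times\R^{d-1},\\
&u(x,0)=u_0(x).
\end{aligned}\right.
\end{equation}
Here $d\ge1$, $0<a\le2$, $D^a$ is the Fourier multiplier with symbol $|\xi|^a$, and $f$ is a real polynomial with $f(0)=f'(0)=0$. For $d=1$ and $f(u)=\pm u^k/k$, one obtains the generalized Benjamin--Ono (BO) equation if $a=1$, and the generalized KdV equation if $a=2$. For $d\ge2$, these two values of $a$ give the higher dimensional BO equation and the Zakharov--Kuznetsov (ZK) equation.

When $a=2$ the equation is local, and uniqueness from information at two times is well understood. A solution of KdV that vanishes on a half-line at two times is zero \cite{Zh}. Escauriaza, Kenig, Ponce and Vega \cite{EKPV} proved that two solutions of generalized KdV coincide if their difference decays like $\exp(-Ax_+^{3/2})$, with $A$ large, at two times. See \cite{BIM,CFL} for ZK. These proofs rely on inverse scattering or on Carleman estimates.

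When $0<a<2$ the flow creates algebraic tails at once, so exponential weights are not propagated. The known uniqueness theorems at infinity use moment identities and need three times; see \cite{Io,FP,FLP2} and the recent work \cite{FLMPRR}. Cunha and Ria\~no \cite{CR} treated all $d\ge1$ and $0<a<2$. For even $k$, they showed that a sufficiently regular solution with $|x|^{a+2+d/2}u(t)\in L^2$ at three times is zero. For this weight two times do not suffice (see also \cite{FLP1,Fl}), and for odd $k$ the method gives no uniqueness theorem. The local principles of \cite{KPV,KPPV} are of a different nature, since they require $u$ and $\p_tu$ to vanish on an open set at the same instant. We know of no published result for $0<a<2$ that excludes nonzero solutions with compact support at two times. The question we address is the following one, which runs through the survey of Linares and Ponce \cite{LP}: \emph{which support or decay conditions at two times force a solution of \eqref{eq} to vanish?}

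Our answer comes from a smoothing effect. Using inverse scattering, Tarama \cite{Ta} showed that KdV data in $L^2(e^{\delta|x|^{1/2}}dx)$ give solutions that are analytic in $x$. Rybkin \cite{Ry} showed that decay on the right is enough for $t>0$. The corresponding statement for other powers is listed as unknown in \cite[Section 2]{LP}. The analytic smoothing theorems of \cite{BHK,KO,KKNO,MN} avoid integrability, but they assume that all iterates of the dilation field $x\p_x$ act on the datum with factorial bounds. At finite regularity, Isaza, Linares and Ponce \cite{ILP} proved that smoothness on a right half-line travels to the left with infinite speed; see \cite{Me1,Me2} for fKdV. We show that analyticity travels in the same way, and that it is created by one-sided decay, for every equation of the form \eqref{eq}.

\subsection{Main Results}

Throughout the paper $s>\frac d2+2$, and a \emph{solution} is a real solution of \eqref{eq} in $C([0,T];H^s(\R^d))$. We write $\Omega_b=\{x:x_1>b\}$ and $y_+=\max\{y,0\}$. A function $g$ is \emph{uniformly analytic} on $\Omega_b$ if there is $C$ such that
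\[
\|\p^\alpha g\|_{L^2(\Omega_b)}\le C^{|\alpha|+1}|\alpha|!\quad\text{for every multi-index }\alpha .
\]

\begin{theorem}\label{thmA}
Let $u$ be a solution with $u_0=\varphi+\psi$, where $\varphi,\psi\in H^s(\R^d)$ are real, $\varphi$ is uniformly analytic on some $\Omega_{b_0}$, and
\begin{equation}\label{decay}
e^{\delta(x_1)_+^{1/a}}\psi\in L^2(\R^d)\quad\text{for some }\delta>0 .
\end{equation}
Then $u(t)$ is uniformly analytic on $\Omega_b$ for every $t\in(0,T]$ and every $b\in\R$. In particular, $u(t)$ is real analytic on $\R^d$.
\end{theorem}

The exponent in \eqref{decay} cannot be lowered, even if decay is imposed in all directions.

\begin{theorem}\label{thmB}
Let $0<q<1/a$, $T>0$, and let $Y$ be the real Banach space $H^s(\R^d)\cap L^2(e^{2|x|^q}dx)$. Let $\mathcal U\subset Y$ be the open set of data whose solution exists on $[0,T]$; it contains $0$. For all $u_0$ in a residual subset of $\mathcal U$, the function $u(T)$ is nowhere real analytic.
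\end{theorem}

Theorem \ref{thmA} gives a first unique continuation principle at two times.

\begin{corollary}\label{corC}
Let $u,v$ be solutions and $0\le t_1<t_2\le T$. Assume that $u(t_1)$ and $v(t_1)$ both satisfy the hypothesis on $u_0$ in Theorem \ref{thmA}. If $u(t_2)=v(t_2)$ on a set of positive measure, then $u\equiv v$.

In particular, $u\equiv0$ if $u(t_1)$ vanishes on some $\Omega_b$ and $u(t_2)$ vanishes on a set of positive measure. Hence no nonzero solution has compact support at two different times.
\end{corollary}

To replace vanishing at time $t_2$ by decay, we need analyticity in a larger complex region. Set
\[
\theta_a=\min\Big\{\frac\pi2,\frac{\pi}{1+a}\Big\},\qquad \Sigma_\theta=\{z\neq0:|\arg z|<\theta\},\qquad \cH=H^{d/2}(\R^{d-1};\mathbb C),
\]
with $\cH=\mathbb C$ if $d=1$.

\begin{theorem}\label{thmD}
For $0<\theta<\theta_a$ there is $A_0=A_0(a,d,\theta)>0$ with the following property. Let $u$ be a solution such that
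\[
e^{A(x_1)_+^{1+1/a}}u_0\in L^2(\R^d),\qquad AT^{1/a}\ge A_0 .
\]
Then, for some $b>0$, the map $x_1\mapsto u(x_1,\cdot,T)$ extends from $(b,\infty)$ to a bounded holomorphic $\cH$-valued function on $b+\Sigma_\theta$.
\end{theorem}

\begin{theorem}\label{thmE}
For $q>\max\{1,\frac{1+a}2\}$ there is $A_0=A_0(a,d,q)>0$ with the following property. Let $u$ be a solution and $0\le t_1<t_2\le T$. Assume that
\[
e^{A(x_1)_+^{1+1/a}}u(t_1)\in L^2(\R^d),\qquad e^{\delta(x_1)_+^{q}}u(t_2)\in L^2(\R^d),
\]
where $A(t_2-t_1)^{1/a}\ge A_0$ and $\delta>0$. Then $u\equiv0$. If $0<a<2$, one may take $q=1+1/a$.
\end{theorem}

The constant $A_0$ depends neither on the solution nor on $f$. For the generalized BO equation, in any dimension, the hypotheses are one-sided Gaussian decay at the first time and one-sided decay like $\exp(-x_1^{q})$, for any $q>1$, at the second.

The proofs use only three properties of the symbol $\xi_1|\xi|^a$, which gives the following extension.

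\begin{corollary}\label{corF}
Let $h>0$. All the preceding results hold, with $d=a=1$ and constants depending on $h$, if $\p_xD$ is replaced by the operator of the intermediate long wave equation, whose symbol is $i(\xi^2\coth(h\xi)-\xi/h)$.
\end{corollary}

We never propagate a weighted norm. Instead we cut the datum at $x_1\sim 2^j$ and compare the solutions with consecutive truncations. Their difference is very small, and initially it vanishes on a half-space. We estimate it in a region whose boundary moves to the left with speed $N^a\sim2^j/T$. Waves of frequency much larger than $N$ move faster than this boundary, so they cannot enter the region. The lower frequencies cost a factor $e^{\rho N}$, with $\rho$ small, in a thin complex neighborhood, and a factor $e^{CTN^{1+a}}$ in a sector. The two decay hypotheses pay for these two losses.

Several tools are borrowed. The local smoothing identity is due to Kato \cite{Ka}, and its use with moving cutoffs comes from \cite{ILP}. Analytic norms with a decreasing radius appear in \cite{KM}. The induction on nested domains is that of Morrey and Nirenberg \cite{MoN}. The way we move derivatives onto the nonlocal kernel is adapted from the work \cite{DFSS} on a stationary problem. For local equations with analytic data, solutions in sectors were constructed in \cite{CT}.

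\medskip
\noindent{\bf Remarks.} (a) For $d=1$ and $a=2$, Theorem \ref{thmA} extends the theorem of Tarama and Rybkin to all generalized KdV equations, for data in $H^s$ with $s>5/2$. Corollary \ref{corC} covers solutions that vanish on a right half-line at time $t_1$ and on a left half-line at time $t_2>t_1$. According to \cite[Section 2]{LP}, this was known only for KdV. It is also noted in \cite[Section 4]{LP} that no unique continuation principle at infinity was known for the intermediate long wave equation.

(b) The equation is invariant under $(x_1,t)\mapsto(-x_1,-t)$. Each result therefore has a mirror version, with hypotheses on the left and the order of the times reversed.

(c) Corollary \ref{corC} applies when $v$ is a BO soliton. Thus a nonzero compactly supported $H^s$ perturbation of a soliton differs from it almost everywhere at all other times.

(d) We do not claim that the exponents in Theorem \ref{thmE} are optimal. For $d=1$ and $a=2$, the result of \cite{EKPV} reaches $q=3/2$ and covers differences of solutions. The questions on polynomial weights raised in \cite{CR,LP} are not treated here, and we have not tried to lower $s$.

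\subsection*{Organization of the paper} Section \ref{secprel} collects the local theory, the properties of the symbol and two product estimates. Theorem \ref{thmA} is proved in Section \ref{secA}, and Theorem \ref{thmD} in Section \ref{secD}. Section \ref{secU} contains the unique continuation principles, together with the proofs of Theorem \ref{thmB} and Corollary \ref{corF}.

\section{Notation and Preliminaries}\label{secprel}

We write $\p_i=\p_{x_i}$ and $\langle y\rangle=(1+|y|^2)^{1/2}$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2$. Let $L=\p_1D^a$. Its symbol is $ip(\xi)$, where $p(\xi)=\xi_1|\xi|^a$ is real and odd. We fix
\[
m=\lfloor d/2\rfloor+2,\qquad\text{so that}\qquad \tfrac d2+1<m<s ,
\]
and we use the norm $\|g\|_{H^m(\Omega)}^2=\sum_{|\gamma|\le m}\|\p^\gamma g\|^2_{L^2(\Omega)}$. A solution is \emph{smooth} if it belongs to $C^1([0,T];H^l)$ for every $l$.

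\subsection{Local theory and truncated data}

If $u,v$ are solutions, then $w=v-u$ satisfies
\begin{equation}\label{diff}
\p_tw=Lw-f'(v)\p_1w-H\p_1u,\qquad H=f'(v)-f'(u)=Q(u,v)w,
\end{equation}
where $Q$ is a polynomial. We need the following standard facts.

\begin{lemma}\label{lwp}
Let $u$ be a solution on $[0,T]$.
\begin{itemize}
\item[(i)] All data in an $H^s$-neighborhood of $u(0)$ generate solutions on $[0,T]$, which depend continuously on the data in $C([0,T];H^s)$. Data in $H^\infty$ generate smooth solutions. The same holds backward from $t=T$.
\item[(ii)] If $v$ is another solution and $w=v-u$, then $\|w(t)\|_{L^2}\le C\|w(t')\|_{L^2}$ for $t,t'\in[0,T]$. Here $C$ depends on $T$, $f$ and the $H^s$ bounds of $u,v$. For smooth $u,v$ the same holds in $H^2$, with $C$ depending also on the $H^{s+1}$ bound of $u$.
\item[(iii)] Let $u$ be smooth and $1<\ell\le2$. For small $\kappa>0$, the equation
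\begin{equation}\label{visc}
\p_tu^\kappa=Lu^\kappa-\kappa|\p_1|^\ell u^\kappa-\p_1f(u^\kappa)
\end{equation}
has a smooth solution on $[0,T]$ with datum $u(0)$, and $u^\kappa\to u$ in $C([0,T];H^s)$ as $\kappa\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The classical energy method gives local well-posedness in $H^s$ for $s>\frac d2+1$, with a time of existence depending on the $H^s$ norm, and with persistence of regularity; see \cite{BS} and \cite[Lemma 4.1]{CR}. It only uses that the linear part is a Fourier multiplier with nonpositive real part. Finitely many applications give (i). Part (ii) is the energy estimate for \eqref{diff}, since $H^s\subset W^{2,\infty}$. For (iii), fix an integer $l\ge s$ and let $E=\|u^\kappa-u\|_{H^l}$. As long as $E\le1$, the energy estimate gives $E'\le C(E+\kappa)$, with $C$ depending on $u$. Gronwall's inequality concludes.
\end{proof}

Let $u$ be a solution with $u_0=\varphi+\psi$ and $\varphi,\psi\in H^s$. Fix a smooth function $0\le\zeta\le1$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. For $0<\nu\le1$, let $J_\nu$ be the convolution with a nonnegative mollifier supported in $|x|\le\nu$, and let $J_0=I$. We denote by $u_{j,\nu}$ the solution with datum
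\[
J_\nu\big(\varphi+\zeta(2^{-j}x_1)\psi\big),\qquad\text{and we set}\quad w_{j,\nu}=u_{j+1,\nu}-u_{j,\nu}.
\]
These data tend to $u_0$ in $H^s$ as $j\to\infty$ and $\nu\to0$. Hence, for all large $j$ and small $\nu$, the solutions $u_{j,\nu}$ exist on $[0,T]$ and are bounded in $H^s$ by a fixed $K_0$. They are smooth if $\nu>0$, and they tend to $u$. By Lemma \ref{lwp} (ii) and interpolation, for $0\le l\le s$,
\begin{equation}\label{wj}
\operatorname{supp}w_{j,\nu}(0)\subset\{x_1\le2^{j+2}+1\},\qquad
\sup_{t}\|w_{j,\nu}(t)\|_{H^l}\le C\|\psi\|_{L^2(\Omega_{2^j})}^{1-l/s},
\end{equation}
with $C$ independent of $j$ and $\nu$.

\subsection{Properties of the symbol}

\begin{lemma}\label{symbol}
Let $\cK$ be the convolution kernel of $L$.
\begin{itemize}
\item[(P1)] $|\p^\beta p(\xi)|\le C_\beta|\xi|^{1+a-|\beta|}$ for $\xi\ne0$, and $\p_{\xi_1}p(\xi)\ge c|\xi|^a$ for $|\xi|\ge1$.
\item[(P2)] $|\p^\beta\cK(x)|\le C^{|\beta|+1}|\beta|!\,|x|^{-d-1-a-|\beta|}$ for $x\ne0$.
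\item[(P3)] The function $p(\cdot,\xi')$ extends holomorphically from $\xi_1>0$ to $\operatorname{Re}\xi_1>0$. If $0<\theta_1<\theta_2<\theta_a$, then uniformly in $\xi'\in\R^{d-1}$,
\begin{align*}
\operatorname{Im}p&\ge-C|\xi_1| &&\text{for }0\le\arg\xi_1\le\theta_2,\\
\operatorname{Im}p&\ge c|\xi_1|^{1+a}-C|\xi_1| &&\text{for }\theta_1\le\arg\xi_1\le\theta_2 .
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
(P1) follows from homogeneity and $\p_{\xi_1}p=|\xi|^a+a\xi_1^2|\xi|^{a-2}$. Off the origin, $\cK$ is a multiple of $\p_1|x|^{-d-a}$, and it is zero if $a=2$. Thus (P2) follows from Cauchy's estimates. For (P3), write $p=\xi_1(\xi_1^2+|\xi'|^2)^{a/2}$ and let $\phi=\arg\xi_1\in[0,\theta_2]$. The number $\xi_1^2+|\xi'|^2$ has argument in $[0,2\phi]$, and its modulus is at least $c|\xi_1|^2$ because $2\theta_2<\pi$. So $|p|\ge c|\xi_1|^{1+a}$ and $\phi\le\arg p\le(1+a)\theta_2<\pi$. This gives (P3) with $C=0$.
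\end{proof}

For $0<\e\le1$, the rescaled symbol $\e^{1+a}p(\xi/\e)$ inherits (P1) and (P2) with the same constants. We will make no further use of homogeneity.

\subsection{Product estimates}

\begin{lemma}\label{prod}
Let $\Omega=\Omega_b$, $\tau>0$, $\omega_j=(j+1)^2\tau^j/j!$, and
\[
[g]_n=\max_{|\alpha|\le n}\omega_{|\alpha|}\|\p^\alpha g\|_{H^m(\Omega)} .
\]
There is $C=C(d)$ such that $[gh]_n\le C[g]_n[h]_n$ for all $n\ge0$, and
\begin{equation}\label{comm}
\omega_n\big\|\p^{\alpha+\gamma}(g\,\p_1h)-g\,\p^{\alpha+\gamma}\p_1h\big\|_{L^2(\Omega)}\le Cn[g]_n[h]_n
\end{equation}
whenever $|\alpha|=n\ge1$ and $|\gamma|\le m$.
\end{lemma}

\begin{proof}
All norms are taken on $\Omega$. We have $\sum_{|\beta|=j}\binom\alpha\beta=\binom nj$ for $|\alpha|=n$, and
\begin{equation}\label{conv}
\sum_{j=0}^n\binom nj\frac{\omega_n}{\omega_j\omega_{n-j}}=\sum_{j=0}^n\frac{(n+1)^2}{(j+1)^2(n-j+1)^2}\le C .
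\end{equation}
Since $H^m$ is an algebra, Leibniz's rule gives the first claim.

For \eqref{comm}, we expand $\p^\alpha(g\p_1h)$. The term in which $g$ is not differentiated contributes $[\p^\gamma,g]\p_1\p^\alpha h$. By Moser's inequality and $m>\frac d2+1$, its $L^2$ norm is at most $C\|g\|_{H^m}\|\p^\alpha h\|_{H^m}$. If $|\beta|=j\ge1$, we use that $H^{m-1}$ is an algebra:
\begin{align*}
\|\p^\beta g\,\p_1\p^{\alpha-\beta}h\|_{H^m}
&\le C\|\p^\beta g\|_{H^m}\|\p_1\p^{\alpha-\beta}h\|_{H^{m-1}}+C\|\p^\beta g\|_{H^{m-1}}\|\p_1\p^{\alpha-\beta}h\|_{H^m}\\
&\le C\Big(\frac1{\omega_j\omega_{n-j}}+\frac1{\omega_{j-1}\omega_{n-j+1}}\Big)[g]_n[h]_n .
\end{align*}
We sum by means of \eqref{conv} and $\binom nj\le n\binom n{j-1}$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}

In Sections 3.1 and 3.2, the constants $C$ and $c$ depend only on $a$ and $d$.

\subsection{A local smoothing estimate for high derivatives}

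Fix $\vartheta\in C^\infty(\R)$, supported in $[-1,2]$ and positive on $(-1,2)$, with $\int\vartheta^2=1$. Let $\chi(y)=\int_{-\infty}^y\vartheta^2$. Then
\begin{equation}\label{chi}
\chi\ge c\ \text{ on }[0,\infty),\qquad \chi'\ge c\ \text{ on }[0,1].
\end{equation}
The next lemma shows that the nonlocal term sees $j$ fewer derivatives at distance $j\e$ to the left of a cutoff of width $\e$.

\begin{lemma}\label{key}
Let $h\in H^\infty$ be real, $n\ge1$, and $g=\p_{i_1}\cdots\p_{i_n}h$. Put $g_j=\p_{i_{j+1}}\cdots\p_{i_n}h$, so that $g_0=g$ and $g_n=h$. Let $y\in\R$, $0<\e\le1$ and $\chi_\e(x)=\chi((x_1-y)/\e)$. Then for every $\mu\ge0$,
\[
2\langle Lg,\chi_\e g\rangle+\mu\e^{-a}\int(\p_1\chi_\e)g^2\,dx\le\e^{-1-a}\Big(C\cE_0+C_\mu\sum_{j=1}^nC^j\e^{-2j}\cE_j\Big),
\]
where $C_\mu$ depends only on $\mu,a,d$, and
\begin{gather*}
\cE_0=\int_{x_1>y-4\e}\Big\langle\frac{x_1-y}\e\Big\rangle^{-2}g^2\,dx,\qquad \cE_n=\|h\|_{L^2(\R^d)}^2,\\
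\cE_j=\int_{y-(j+4)\e<x_1<y+2\e}g_j^2\,dx\qquad(1\le j<n).
\end{gather*}
\end{lemma}

\begin{proof}
By translation and scaling we may take $y=0$ and $\e=1$. Let $0\le\phi\le1$ be smooth, equal to $1$ on $(-\infty,-3]$ and to $0$ on $[-2,\infty)$. Put $\phi_j=\phi(x_1+j)$ and $G=(1-\phi_1)g$. Then $G$ is supported in $x_1\ge-4$, and $G=g$ on the support of $\chi$. Since $L$ is skew-symmetric,
\begin{equation}\label{split}
2\langle Lg,\chi g\rangle=\langle[\chi,L]G,G\rangle+2\langle L(\phi_1g),\chi g\rangle .
\end{equation}

\underline{The commutator.} Let $\zeta_0\in C_c^\infty(\{|x|<1\})$ be real, even, and equal to $1$ near $0$. Write $L=L_0+L_1$, with kernels $\zeta_0\cK$ and $\cK_1=(1-\zeta_0)\cK$. The symbol of $L_0$ is $ip_0$, where $p_0$ is the convolution of $p$ with a real Schwartz function. By (P1), $p_0\in S^{1+a}_{1,0}$. By (P2), $x_1\cK_1\in L^1$, so $\p_{\xi_1}(p-p_0)$ is bounded. Hence $\p_{\xi_1}p_0\ge c|\xi|^a-C$.

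Let $P$ be the multiplier with symbol $\p_{\xi_1}p_0$. By the composition formula for pseudodifferential operators \cite[Theorem 18.1.8]{Ho}, both $[\chi,L_0]$ and $-\vartheta P\vartheta$ have symbol
\[
-\chi'\,\p_{\xi_1}p_0+\tfrac i2\chi''\,\p_{\xi_1}^2p_0\pmod{S^{a-2}_{1,0}} .
\]
Their difference is bounded on $L^2$ because $a\le2$. Its kernel is supported where both first coordinates lie in $[-3,3]$. Therefore
\[
\langle[\chi,L_0]G,G\rangle\le-c\|D^{a/2}(\vartheta g)\|_{L^2}^2+C\cE_0 .
\]
Next, $\int|\cK_1(x)|\,dx'\le C\langle x_1\rangle^{-2}$. If $x_1,y_1\ge-4$ and $\chi(x_1)\ne\chi(y_1)$, then one of the two points lies in $[-4,2]$, and so $\langle x_1-y_1\rangle^{-2}\le C\langle x_1\rangle^{-2}\langle y_1\rangle^{-2}$. Young's inequality in $x'$ and the Cauchy--Schwarz inequality in $x_1$ give $|\langle[\chi,L_1]G,G\rangle|\le C\cE_0$.

Finally, $\mu-c|\xi|^a\le C_\mu\langle\xi\rangle^{-2}$ and $\vartheta g=\p_{i_1}(\vartheta g_1)-(\p_{i_1}\vartheta)g_1$. We conclude that
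\begin{equation}\label{near}
\langle[\chi,L]G,G\rangle+\mu\|\vartheta g\|_{L^2}^2\le C\cE_0+C_\mu\|\vartheta g\|_{H^{-1}}^2\le C\cE_0+C_\mu\cE_1 .
\end{equation}

\underline{The contribution from the left.} Let $P_j=\p_{i_1}\cdots\p_{i_j}$ and $P_0=I$. We have
\[
\phi_jg_{j-1}=\p_{i_j}(\phi_{j+1}g_j)+\p_{i_j}\big((\phi_j-\phi_{j+1})g_j\big)-(\p_{i_j}\phi_j)g_j .
\]
Iterating this identity gives
\begin{equation}\label{tele}
\phi_1g=\sum_{j=1}^n\Big(P_j\big((\phi_j-\phi_{j+1})g_j\big)-P_{j-1}\big((\p_{i_j}\phi_j)g_j\big)\Big)+P_n(\phi_{n+1}h).
\end{equation}
The $j$-th term of the sum is supported in $-j-4\le x_1\le-j-2$, and the last term is supported in $x_1\le-n-3$.

Let $F\in H^\infty$ be supported in $\{y_1\le-j-2\}$, let $l\le j$, and let $x_1\ge-1$. On the support of $F$ we have $x_1-y_1>j$, so $l!\,(x_1-y_1)^{-l}\le1$. By (P2),
\begin{align*}
\|LP_lF(x_1,\cdot)\|_{L^2(\R^{d-1})}&\le C^{j}\int(x_1-y_1)^{-2-a}\|F(y_1,\cdot)\|_{L^2(\R^{d-1})}\,dy_1\\
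&\le C^{j}\langle x_1\rangle^{-3/2-a}\|F\|_{L^2}.
\end{align*}
As $\langle x_1\rangle^{-1-2a}$ is integrable, it follows that $|\langle LP_lF,\chi g\rangle|\le C^j\|F\|_{L^2}\cE_0^{1/2}$. Applying this to each term of \eqref{tele}, we get
\[
|\langle L(\phi_1g),\chi g\rangle|\le\cE_0^{1/2}\sum_{j=1}^nC^j\cE_j^{1/2}\le\cE_0+\sum_{j=1}^n(2C^2)^j\cE_j .
\]
Together with \eqref{split} and \eqref{near}, this proves the lemma.
\end{proof}

\subsection{Analytic estimates for the difference of two solutions}

Let $\Lambda,N\ge1$ and $\sigma_0,\rho\in(0,1]$. Consider a boundary $X(t)=X(0)-N^at$. For $n\ge0$, $0<r\le\rho$ and $0\le t\le T$, we define
\begin{gather*}
\sigma(t)=\sigma_0e^{-\Lambda t},\qquad \omega_n(r,t)=\frac{(n+1)^2(\sigma(t)r^3)^n}{n!},\\
|g|_n(r,t)=\omega_n(r,t)\max_{|\alpha|=n}\|\p^\alpha g(t)\|_{H^m(\Omega_{X(t)+r})},\qquad \tn{g}_X=\sup_{n,r,t}|g|_n(r,t).
\end{gather*}

\begin{proposition}\label{main}
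There is $C_*=C_*(a,d)$ such that the following holds. For every $K\ge1$ one can find $\Lambda$ and $\sigma_*$, depending only on $K,f,a,d$, with this property. Let $\sigma_0\le\sigma_*$, let $u,v$ be smooth solutions, and let $w=v-u$. Assume that $\tn u_X\le K$ and that, for all $n,r,t$,
\begin{equation}\label{hyp}
|w|_n(r,0)\le\eta,\qquad \|w(t)\|_{H^m(\R^d)}\Big(1+\frac{|u|_{n+1}(r,t)}{\sigma(t)r^3}\Big)\le\eta ,
\end{equation}
where $\eta>0$ and $C_*e^{N\rho}\eta\le K$. Then $\tn w_X\le C_*e^{N\rho}\eta$.
\end{proposition}

\begin{proof}
Constants $C_K$ depend only on $K,f,a,d$. We use $x_1-X(t)$ as the first coordinate, so that \eqref{diff} becomes
\begin{equation}\label{mov}
\p_tw=Lw-(N^a+f'(v))\p_1w-H\p_1u .
\end{equation}

\underline{Step 1: the bootstrap.} For $n\ge1$ put $\e=\e_n(r)=r/(10n)$ and
\[
S_n(r,t)^2=\sup_{y\ge r}\max_{|\alpha|=n}\ \e^{-1-a}\int_0^te^{-n(t-\tau)}\omega_n(r,\tau)^2\|\p^\alpha w(\tau)\|^2_{H^m(y<x_1<y+\e)}\,d\tau ,
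\]
and let $S_0=0$. Fix an integer $n_*$, let $\mu\ge1$ be a constant to be chosen, and define
\[
Z(T')^2=\sup\big\{e^{-2Nr}\big(|w|_n(r,t)^2+\mu S_n(r,t)^2\big):\ n\le n_*,\ 0<r\le\rho,\ t\le T'\big\}.
\]
The function $w$ is smooth, and $\e^{-1-a}\omega_n^2$ is bounded in $r$ for each $n\ge1$. Hence $Z$ is finite and continuous. Also $Z(0)\le\eta$. We will find $C_*\ge2$ such that
\begin{equation}\label{boot}
Z(T')\le C_*\eta\quad\Longrightarrow\quad Z(T')\le\tfrac12C_*\eta ,
\end{equation}
with all parameters independent of $n_*$. This proves the proposition.

Assume from now on that $Z=Z(T')\le C_*\eta$ and $t\le T'$. Then $|w|_n\le e^{Nr}Z\le K$ and $|v|_n\le2K$ for $n\le n_*$. The term $n=0$ in $Z^2$ is at most $\eta^2$, so let $1\le n\le n_*$.

\underline{Step 2: reduction to $\e\le1/N$.} Let $\bar r=3n/N$ and suppose that $r>\bar r$. Since $e^{-Nr}r^{3n}$ decreases on $[\bar r,\infty)$, we have $e^{-Nr}\omega_n(r,t)\le e^{-N\bar r}\omega_n(\bar r,t)$. A slab of width $\e_n(r)$ in $\Omega_r$ is covered by at most $2r/\bar r$ slabs of width $\e_n(\bar r)$ in $\Omega_{\bar r}$. Moreover,
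\[
(2r/\bar r)\,\e_n(r)^{-1-a}\le2\e_n(\bar r)^{-1-a}.
\]
So the quantity defining $Z^2$ is at most twice as large at $r$ as at $\bar r$. We may therefore assume $r\le3n/N$, which gives $N^a\le\e^{-a}$.

For $1\le j\le n$ put $r_j=r(1-\frac j{2n})$. Then
\begin{equation}\label{rj}
r/2\le r_j\le r-(j+4)\e,\qquad (r/r_j)^n\le e^j .
\end{equation}

\underline{Step 3: the energy inequality.} Let $y\ge r$, $|\alpha|=n$ and $|\gamma|\le m$. Put $h=\p^\gamma w$ and $g=\p^\alpha h$. The cutoff $\chi_\e$ of Lemma \ref{key} is supported in $\Omega_{r_1}$. By \eqref{mov},
\begin{gather*}
\p_tg=Lg-(N^a+f'(v))\p_1g-F,\\
F=[\p^{\alpha+\gamma},f'(v)]\p_1w+[\p^{\alpha+\gamma},H]\p_1u+H\p^{\alpha+\gamma}\p_1u .
\end{gather*}
We apply Lemma \ref{prod} on $\Omega_{r_1}$ with $\tau=\sigma(t)r_1^3$. It gives
\[
[f'(v)]_n\le C_K,\qquad [H]_n\le C_Ke^{Nr}Z,\qquad \|H\|_{L^\infty(\Omega_{r_1})}\le C_K\|w\|_{H^m}.
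\]
The two commutators in $F$ are then controlled by \eqref{comm}. For the last term we use \eqref{hyp} and $\omega_n(r_1,t)/\omega_{n+1}(r_1,t)\le(n+1)/(\sigma(t)r_1^3)$. Since $\omega_n(r,t)\le e^3\omega_n(r_1,t)$, we obtain
\begin{equation}\label{F}
\omega_n(r,t)\|F\|_{L^2(\Omega_{r_1})}\le C_K\,n\,e^{Nr}(Z+\eta).
\end{equation}

Write $\omega_n=\omega_n(r,t)$ and $I(t)=\omega_n^2\int\chi_\e g^2$. Integration by parts gives
\begin{align*}
I'+2\Lambda nI=\omega_n^2\Big(2\langle Lg,\chi_\e g\rangle&+\int(N^a+f'(v))(\p_1\chi_\e)g^2\\
&+\int\p_1(f'(v))\chi_\e g^2-2\int\chi_\e Fg\Big).
\end{align*}
On $\Omega_{r_1}$ we have $N^a+f'(v)\le C_K\e^{-a}$ and $|\p_1(f'(v))|\le C_K$. The term containing $F$ is at most $\Lambda nI+(\Lambda n)^{-1}\omega_n^2\|F\|^2_{L^2(\Omega_{r_1})}$. We take $\Lambda\ge C_K+1$, and we use \eqref{F} and Lemma \ref{key} with $\mu+C_K$ in place of $\mu$. This yields
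\begin{equation}\label{ener}
\begin{aligned}
I'+nI+\mu\omega_n^2\e^{-a}\int(\p_1\chi_\e)g^2\le{}&\frac{C_Kn}\Lambda e^{2Nr}(Z^2+\eta^2)\\
&+\omega_n^2\e^{-1-a}\Big(C\cE_0+C_{\mu,K}\sum_{j=1}^nC^j\e^{-2j}\cE_j\Big).
\end{aligned}
\end{equation}

\underline{Step 4: the error terms.} For $0\le j\le n$ let
\[
\mathcal R_j=\e^{-1-a-2j}\int_0^te^{-n(t-\tau)}\omega_n(r,\tau)^2\cE_j(\tau)\,d\tau .
\]
For $j=0$, we divide $\{x_1>y-4\e\}\subset\Omega_{r_1}$ into slabs of width $\e_n(r_1)\in[\e/2,\e]$. The weight in $\cE_0$ is summable over these slabs. Hence
\[
\mathcal R_0\le CS_n(r_1,t)^2\le C\mu^{-1}e^{2Nr}Z^2 .
\]
For $1\le j<n$, we have $\e\le\e_{n-j}(r_j)\le(j+1)\e$. By \eqref{rj}, the region in $\cE_j$ is covered by $j+6$ slabs of width $\e_{n-j}(r_j)$ contained in $\Omega_{r_j}$. Using $n!/(n-j)!\ge(n/e)^j$ and \eqref{rj}, we find
\[
\frac{\e^{-j}\omega_n(r,\tau)}{\omega_{n-j}(r_j,\tau)}\le(j+1)^2(\sigma_0r^3)^je^{3j}\,\frac{(n-j)!}{n!}\Big(\frac{10n}r\Big)^j\le(C\sigma_0)^j .
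\]
Since also $e^{-n(t-\tau)}\le e^{-(n-j)(t-\tau)}$, it follows that
\[
\mathcal R_j\le(C\sigma_0)^{2j}S_{n-j}(r_j,t)^2\le(C\sigma_0)^{2j}e^{2Nr}Z^2 .
\]
For $j=n$, we have $\cE_n\le\eta^2$ and $\e^{-1-a-2n}\omega_n^2\le(C\sigma_0)^{2n}r^{4n-3}$. Thus $\mathcal R_n\le(C\sigma_0)^{2n}\eta^2$. This last bound is the reason for the power $r^3$ in $\omega_n$.

\underline{Step 5: conclusion.} We integrate \eqref{ener} against $e^{-n(t-\tau)}\,d\tau$ over $[0,t]$. By \eqref{hyp} and \eqref{rj}, $I(0)\le e^6\eta^2$. For $\sigma_0\le c$, the sum over $j$ is dominated by a geometric series. We use \eqref{chi}, sum over $\gamma$, and take the supremum over $\alpha,y,n,r,t$. The result is
\[
Z^2\le C_1\eta^2+\Big(\frac{C_1}\mu+\frac{C_K}\Lambda+C_{\mu,K}\sigma_0^2\Big)(Z^2+\eta^2),
\]
with $C_1=C_1(a,d)$. We choose $\mu=6C_1$, then $\Lambda$ large and $\sigma_*$ small, so that the coefficient of $Z^2+\eta^2$ is at most $\frac12$. Then $Z^2\le(2C_1+1)\eta^2$. This is \eqref{boot} with $C_*=2(2C_1+1)^{1/2}$.
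\end{proof}

\subsection{Summation over the truncations}

\begin{proof}[Proof of Theorem \ref{thmA}]
It suffices to consider $t=T$. Fix $b\in\R$. We write $u_j=u_{j,\nu}$ and $w_j=w_{j,\nu}$, with $\nu>0$ small; no constant below depends on $\nu$. Define
\[
N_j=(2^{j+3}/T)^{1/a},\qquad X_j(t)=b-1-2^{-j}+N_j^a(T-t).
\]
Then $X_{j+1}\ge X_j+2^{-j-1}$ on $[0,T]$. For large $j$ we have $N_j\ge1$ and $X_j(0)\ge\max\{2^{j+2},b_0\}+1$. By \eqref{decay} and \eqref{wj}, there are $C_2,c_2>0$ such that
\[
\sup_t\|w_j(t)\|_{H^m}\le C_2e^{-2c_2N_j}.
\]
Choose $B\ge1$ such that $\sup_t\|u_j(t)\|_{H^m}\le B$ for all large $j$, and such that $\|\p^\alpha\varphi\|_{H^m(\Omega_{b_0})}\le B^{|\alpha|+1}|\alpha|!$ for all $\alpha$. Put $K=eC_*B+1$. Let $\Lambda$ and $\sigma_*$ be given by Proposition \ref{main}, and set
\[
\sigma_0=\min\Big\{\sigma_*,\frac1{4B}\Big\},\qquad \eta_j=C_2e^{-2c_2N_j}\Big(1+\frac{K(N_j+2^{j+1})^3}{\sigma(T)}\Big).
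\]
Only now do we fix a large integer $j_0$, and we let $\rho=1/N_{j_0}$. Since $N_{j+1}=2^{1/a}N_j$, we can take $j_0$ so large that
\begin{equation}\label{sum}
\sum_{j\ge j_0}C_*e^{N_{j+1}\rho}\eta_j\le\sum_{j\ge j_0}e^{-c_2N_j}\le1 .
\end{equation}

On $\Omega_{X_{j_0}(0)}$ we have $u_{j_0}(0)=J_\nu\varphi$. As $(n+1)^24^{-n}\le1$, the pair $(0,u_{j_0})$ satisfies \eqref{hyp} with $X=X_{j_0}$ and $\eta=B$. Proposition \ref{main} gives $\tn{u_{j_0}}_{X_{j_0}}\le K-1$.

Suppose that $\tn{u_j}_{X_j}\le K$ for some $j\ge j_0$. We check \eqref{hyp} for the pair $(u_j,u_{j+1})$, with $X=X_{j+1}$ and $\eta=\eta_j$. The first condition holds because $w_j(0)$ vanishes on $\Omega_{X_{j+1}(0)}$. For the second, given $0<r\le\rho$, put $r'=\min\{\rho,r+2^{-j-1}\}$. Then $r'\ge r$, $1/r'\le N_j+2^{j+1}$, and $X_{j+1}+r\ge X_j+r'$. Computing $|u_j|_{n+1}$ with the boundary $X_{j+1}$, we therefore have
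\[
r^{-3}|u_j|_{n+1}(r,t)\le(r')^{-3}\tn{u_j}_{X_j}\le K(N_j+2^{j+1})^3 ,
\]
as required. Since $\tn{u_j}_{X_{j+1}}\le\tn{u_j}_{X_j}$, Proposition \ref{main} gives
\[
\tn{u_{j+1}}_{X_{j+1}}\le\tn{u_j}_{X_j}+C_*e^{N_{j+1}\rho}\eta_j .
\]
By \eqref{sum} and induction, $\tn{u_j}_{X_j}\le K$ for all $j\ge j_0$.

We take $t=T$ and $r=\rho$. As $X_j(T)+\rho\le b$, we get
\[
\|\p^\alpha u_{j,\nu}(T)\|_{L^2(\Omega_b)}\le K\,|\alpha|!\,(\sigma(T)\rho^3)^{-|\alpha|}.
\]
These bounds pass to $u(T)$ as $j\to\infty$ and $\nu\to0$. Real analyticity follows from Sobolev's embedding.
\end{proof}

\section{Proof of Theorem \ref{thmD}}\label{secD}

Fix $\theta<\theta'<\theta_a$, and $\ell\in(1,2]$ with $\ell\theta'<\pi/2$. Write $\Sigma=\Sigma_\theta$. Let $\cA$ be the space of bounded holomorphic functions $\Sigma\to\cH$, with the supremum norm. Both $\cH$ and $\cA$ are algebras. We regard functions on $\R^d$ as $\cH$-valued functions of $x_1$. Then
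\begin{equation}\label{emb}
H^{d/2+1}(\R^d)\subset H^1(\R;\cH)\subset L^2(\R;\cH)\cap C_0(\R;\cH).
\end{equation}
For $g:\R\to\cH$, we write $g\in\cA$ if its restriction to $(0,\infty)$ extends to an element of $\cA$. We will use the following consequence of Cauchy's estimates and Vitali's theorem.
\begin{itemize}
\item[(V)] If a bounded sequence in $\cA$ converges in $L^2((0,\infty);\cH)$, then it converges locally uniformly in $\Sigma$. Its limit belongs to $\cA$ and obeys the same bound.
\end{itemize}

\subsection{Linear estimates in a sector}

We work with \eqref{visc} in a frame that moves to the left with speed $M\ge0$. The linear flow $E_t$ has symbol $e^{t\lambda(\xi)}$, where
\[
\lambda(\xi)=ip(\xi)-iM\xi_1-\kappa|\xi_1|^\ell .
\]
The viscosity serves only to justify the computations. The next lemma shows that, in a sector, the dispersion itself gains a derivative at an integrable cost.

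\begin{lemma}\label{lin}
There are $C,C_0$, depending only on $a,d,\theta$, such that the following holds with $\Gamma=C_0(1+M)^{1+1/a}$ for all $t,\kappa>0$.
\begin{itemize}
\item[(i)] If $g\in L^2(\R;\cH)$ is supported in $x_1\le-R<0$, then $E_tg\in\cA$ and
\[
\|E_tg\|_\cA\le Ce^{\Gamma t}R^{-1/2}\|g\|_{L^2(\R;\cH)} .
\]
\item[(ii)] If $g\in L^2(\R;\cH)\cap L^\infty(\R;\cH)$ and $g\in\cA$, then $\p_1E_tg\in\cA$ and
\[
\|\p_1E_tg\|_\cA\le Ce^{\Gamma t}\Big(t^{-\frac1{1+a}}\|g\|_\cA+\int_{-\infty}^0\frac{\|g(y)\|_\cH\,dy}{(|y|+t^{1/(1+a)})^2}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We treat the part $E_t^+$ of $E_t$ with frequencies $\xi_1>0$. The other part follows by complex conjugation, because $\lambda(-\xi)=\overline{\lambda(\xi)}$. Extend $\lambda$ holomorphically from $\xi_1>0$. By (P3) and Young's inequality,
\begin{align}
\operatorname{Re}\lambda&\le(M+C)|\xi_1|-c\kappa|\xi_1|^\ell&&\text{for }0\le\arg\xi_1\le\theta',\label{l1}\\
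\operatorname{Re}\lambda&\le\Gamma-c|\xi_1|^{1+a}&&\text{for }\theta/2\le\arg\xi_1\le\theta' .\label{l2}
\end{align}
For $l=0,1$ and $z\in\mathbb C$, let $G_l(z)$ be the Fourier multiplier on $\cH$ with symbol
\[
\frac1{2\pi}\int_0^{e^{i\phi}\infty}(i\xi_1)^le^{iz\xi_1+t\lambda(\xi_1,\xi')}\,d\xi_1 .
\]
By \eqref{l1} and $\ell>1$, the function $G_l$ is entire and does not depend on $\phi\in[0,\theta']$. The choice $\phi=0$ shows that $G_l$ is the kernel of $\p_1^lE_t^+$, and that it is bounded on $\operatorname{Im}z\ge0$.

If $-\theta\le\arg z\le\pi/2$, we take $\phi=\theta'$. If $\pi/2\le\arg z\le\pi-\theta$, we take $\phi=\theta/2$. In both cases $|e^{iz\xi_1}|\le e^{-c|z||\xi_1|}$, and \eqref{l2} gives
\begin{equation}\label{G}
\|G_l(z)\|_{\cH\to\cH}\le Ce^{\Gamma t}\big(|z|+t^{\frac1{1+a}}\big)^{-1-l},\qquad-\theta\le\arg z\le\pi-\theta .
\end{equation}
If $z\in\Sigma$ and $y<0$, then $z-y\in\Sigma$ and $|z-y|\ge|y|$. Thus (i) follows from \eqref{G} and the Cauchy--Schwarz inequality.

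For (ii), we define for $z\in\Sigma$
\[
\Phi(z)=\Big(\int_{-\infty}^0+\int_0^z+\int_z^{z+e^{-i\theta}\infty}\Big)G_1(z-y)g(y)\,dy ,
\]
with straight paths. The last two paths lie in $\Sigma\cup\{0\}$. On the first two we have $|\arg(z-y)|<\theta$, and on the third $\arg(z-y)=\pi-\theta$. So \eqref{G} gives the stated bound for $\Phi$. Parametrizing the last two paths by $y=\tau z$ and $y=z+\tau e^{-i\theta}$ shows that $\Phi$ is holomorphic.

It remains to check that $\Phi=\p_1E_t^+g$ on $(0,\infty)$. Replace $g$ by $e^{-\e|y|}g$, which extends to $\Sigma$ as $e^{-\e y}g$. For this function and $z>0$, Cauchy's theorem allows us to rotate the third path onto $[z,\infty)$, because $G_1$ is bounded in the closed upper half-plane. This gives the identity for $e^{-\e|y|}g$. As $\e\to0$, one side converges pointwise by \eqref{G}, and the other converges in $L^2$.
\end{proof}

\subsection{The nonlinear estimate}

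\begin{proposition}\label{sect}
Let $u,v$ be smooth solutions of \eqref{visc} on $[0,T]$, bounded in $H^s$ by $2K_0$. Write them in the coordinate $x_1-X(t)$, where $X(t)=X(0)-Mt$, and let $w=v-u$. Assume that $\|u(t)\|_\cA\le1$ for all $t$, and that $w(0)$ is supported in $x_1\le-R$, where $R\ge1$. Put
\[
\eta=\sup_t\Big(\sup_{-R<x_1<0}\|w(x_1,\cdot,t)\|_\cH+R^{-1/2}\|w(t)\|_{L^2(\R;\cH)}\Big).
\]
There is $C_3=C_3(a,d,\theta,f,K_0,T)$ such that, if $C_3e^{\Gamma T}\eta\le1$, then $w(t)\in\cA$ and $\|w(t)\|_\cA\le C_3e^{\Gamma T}\eta$ for all $t\in[0,T]$.
\end{proposition}

\begin{proof}
Let $\mathcal N(W)=f(u+W)-f(u)$ and
\[
\Psi(W)(t)=E_tw(0)-\int_0^t\p_1E_{t-\tau}\mathcal N(W)(\tau)\,d\tau ,
\]
so that $w=\Psi(w)$. We iterate on the right half-line only:
\[
W_0=\mathbf 1_{x_1<0}\,w,\qquad W_{i+1}=\mathbf 1_{x_1<0}\,w+\mathbf 1_{x_1>0}\,\Psi(W_i).
\]
The norm of $\p_1E_t$ on $L^2(\R;\cH)$ is at most $(\kappa t)^{-1/\ell}$, which is integrable at $t=0$.

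Suppose that $W_i\in C([0,T];L^2(\R;\cH))$ and $\|W_i(t)\|_\cA\le1$ for all $t$. Then $W_{i+1}\in C([0,T];L^2(\R;\cH))$. We also have $\|\mathcal N(W_i)\|_\cA\le C\|W_i\|_\cA$, and $\|\mathcal N(W_i)\|_\cH\le C\|w\|_\cH$ for $x_1<0$. By Lemma \ref{lin} and (V), the integrand in $\Psi(W_i)$ extends to $\Sigma$ and is continuous there for $\tau<t$. Hence $W_{i+1}(t)\in\cA$, and
\[
\|W_{i+1}(t)\|_\cA\le C_4e^{\Gamma t}\eta+C_4\int_0^te^{\Gamma(t-\tau)}(t-\tau)^{-\frac1{1+a}}\|W_i(\tau)\|_\cA\,d\tau ,
\]
with $C_4=C_4(a,d,\theta,f,K_0,T)$. Choose $\Lambda$ such that $C_4\int_0^\infty e^{-\Lambda\tau}\tau^{-1/(1+a)}d\tau\le\frac12$, and put $C_3=2C_4e^{\Lambda T}$. By induction,
\[
\|W_i(t)\|_\cA\le2C_4e^{(\Gamma+\Lambda)t}\eta\le C_3e^{\Gamma T}\eta\le1\qquad\text{for all }i .
\]
In particular the $W_i$ are uniformly bounded in $L^\infty(\R;\cH)$. Consequently,
\[
\|(W_{i+1}-w)(t)\|_{L^2(\R;\cH)}\le C\int_0^t(\kappa(t-\tau))^{-1/\ell}\|(W_i-w)(\tau)\|_{L^2(\R;\cH)}\,d\tau .
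\]
Since $\ell>1$, iterating this Volterra inequality shows that $W_i(t)\to w(t)$ in $L^2(\R;\cH)$. We conclude by (V).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
We use the truncations of Section \ref{secprel} with $\varphi=0$ and $\psi=u_0$. Let $M_j=2^{j+3}/T$, and let $\Gamma_j$ be the corresponding value of $\Gamma$. For large $j$,
\[
\Gamma_jT\le C_0T^{-1/a}\,16^{1+1/a}\,2^{j(1+1/a)} .
\]
Set $A_0=(d+4)16^{1+1/a}C_0$. We apply \eqref{wj} with $l=\frac d2+1$, for which $1-l/s\ge\frac2{d+4}$. Together with \eqref{emb}, this gives
\begin{equation}\label{small}
\sup_t\big(\|w_{j,\nu}\|_{L^\infty(\R;\cH)}+\|w_{j,\nu}\|_{L^2(\R;\cH)}\big)\le C_5\exp\Big(-\frac{2A}{d+4}2^{j(1+1/a)}\Big)\le C_5e^{-2\Gamma_jT}.
\end{equation}
Fix $j_0$ so large that $2C_3C_5\sum_{j\ge j_0}e^{-\Gamma_jT}\le\frac12$.

The set $\{u_{j_0,0}(t):0\le t\le T\}$ is compact in $C_0(\R;\cH)$, and $u_{j_0,\nu}\to u_{j_0,0}$ as $\nu\to0$. So there is $R\ge2^{j_0+1}+1$ such that, for all small $\nu$,
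\begin{equation}\label{base}
C_3e^{C_0T}\sup_t\Big(\sup_{x_1>R}\|u_{j_0,\nu}\|_\cH+R^{-1/2}\|u_{j_0,\nu}\|_{L^2(\R;\cH)}\Big)\le\frac14 .
\end{equation}
Put $b=2R$. Fix such a $\nu>0$ and an integer $J>j_0$. For $j_0\le j\le J$, let $v_j$ be the solution of \eqref{visc} with datum $u_{j,\nu}(0)$. By Lemma \ref{lwp} (iii), if $\kappa$ is small, these finitely many functions are bounded in $H^s$ by $2K_0$. They also satisfy the analogues of \eqref{small} and \eqref{base} with the right-hand sides doubled.

We first apply Proposition \ref{sect} to the pair $(0,v_{j_0})$, with $M=0$ and $X\equiv b$. It shows that $v_{j_0}(t)$ is holomorphic and bounded by $\frac12$ on $b+\Sigma$. We then apply it successively to the pairs $(v_j,v_{j+1})$, with $X_j(t)=b+M_j(T-t)$ and with $1$ in place of $R$. The support condition follows from \eqref{wj}. The sectors $X_j(t)+\Sigma$ lie in $b+\Sigma$ and decrease with $j$. By induction, $v_{j+1}(t)$ is holomorphic on $X_j(t)+\Sigma$ and bounded there by
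\[
\frac12+2C_3C_5\sum_{i=j_0}^je^{-\Gamma_iT}\le1 .
\]
Since $X_j(T)=b$, the function $v_J(T)$ is holomorphic and bounded by $1$ on $b+\Sigma$. We let $\kappa\to0$, and then $J\to\infty$ and $\nu\to0$. By (V), the same holds for $u(T)$.
\end{proof}

\section{Unique continuation principles and further results}\label{secU}

\begin{proof}[Proof of Corollary \ref{corC}]
By Theorem \ref{thmA}, applied on $[t_1,t_2]$, the function $u(t_2)-v(t_2)$ is real analytic on $\R^d$. Its zero set has positive measure, so it vanishes identically. Lemma \ref{lwp} (ii) gives $u\equiv v$. For the remaining assertions, take $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Since $q>\pi/(2\theta_a)$, we can choose $\theta<\theta_a$ with $2\theta q>\pi$. Let $A_0$ be the constant of Theorem \ref{thmD}. Then $u(t_2)$ is bounded and holomorphic on $b+\Sigma_\theta$ for some $b>0$. Given $e\in L^2(\R^{d-1})$, put
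\[
g(z)=\langle u(b+z,\cdot,t_2),e\rangle,\qquad F(z)=\int_0^1g\big((z+1)^{2\theta/\pi}+\tau\big)\,d\tau .
\]
The function $F$ is bounded and holomorphic in $\operatorname{Re}z>-1$. By the Cauchy--Schwarz inequality, $|F(x)|\le C\exp(-\delta x^{2\theta q/\pi})$ for $x>0$.

For each $\lambda>0$, the function $e^{\lambda z}F(z)$ has exponential type. It is bounded on the imaginary axis and on the positive real axis. The Phragm\'en--Lindel\"of principle in the two quadrants shows that it is bounded in the right half-plane. It is therefore bounded there by its supremum on the imaginary axis, which does not depend on $\lambda$. Letting $\lambda\to\infty$ gives $F\equiv0$.

It follows that $g(z+1)=g(z)$. Since $g\in L^2(0,\infty)$, we get $g=0$. Hence $u(t_2)$ vanishes on $\Omega_b$, and Corollary \ref{corC} gives $u\equiv0$. Finally, $1+1/a>(1+a)/2$ if $a<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
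For a ball $B$ with rational center and radius, and an integer $K$, let
\[
\mathcal F_{B,K}=\{u_0\in\mathcal U:\ \|\p_1^nu(T)\|_{L^2(B)}\le K^{n+1}n!\ \text{ for all }n\ge0\}.
\]
If $u(T)$ is analytic near some point, then $u_0$ belongs to one of these countably many sets. They are closed in $\mathcal U$ by Lemma \ref{lwp} (i). It therefore suffices to show that they have empty interior. Suppose that $\mathcal F_{B,K}$ has an interior point $u_0$. By density, we may assume that $u_0\in C_c^\infty$.

Fix $a<a'<1/q$. Let $B'$ be the ball concentric with $B$ of half the radius, and fix a real $0\ne\vartheta\in C_c^\infty(B')$. For large $N$ put
\[
R=N^{a'},\qquad \e=\exp(-(3R)^q).
\]
Constants below do not depend on $N$. Let $v$ be the solution with $v(T)=u(T)+\e\vartheta\cos(Nx_1)$, and let $w=v-u$. By Lemma \ref{lwp}, $w\to0$ in $C([0,T];H^s)$, and $\|w(t)\|_{H^l}\le CN^l\e$ for $0\le l\le2$.

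Let $\zeta_R=\zeta(|x|/R)$. By (P1),
\[
|p(\xi)-p(\tilde\xi)|\le C|\xi-\tilde\xi|\langle\xi-\tilde\xi\rangle^a\langle\tilde\xi\rangle^a ,
\]
and hence $\|[\zeta_R,L]w\|_{L^2}\le CR^{-1}\|w\|_{H^a}$. So $(1-\zeta_R)w$ solves the linear equation \eqref{diff} up to an error of size $CN^{a-a'}\e$ in $L^2$. It vanishes at $t=T$, and the energy estimate gives
\begin{equation}\label{loc}
\|(1-\zeta_R)w(0)\|_{L^2}=o(\e).
\end{equation}
The data $u_0+\zeta_Rw(0)$ tend to $u_0$ in $Y$, because $e^{(2R)^q}\e\to0$. Thus they belong to $\mathcal F_{B,K}$ for large $N$. Let $\tilde v$ be the corresponding solution, and let $g=\tilde v(T)-u(T)$. By \eqref{loc} and Lemma \ref{lwp} (ii), the difference $g-w(T)$ is $o(\e)$ in $L^2$ and $O(N^2\e)$ in $H^2$. It is therefore $o(N\e)$ in $H^1$. Consequently,
\[
\|g\|_{L^2}\le C\e,\qquad\|\p_1g\|_{L^2(B')}\ge cN\e,\qquad\|\p_1^ng\|_{L^2(B)}\le2K^{n+1}n! .
\]
Take $\chi_n\in C_c^\infty(B)$, equal to $1$ on $B'$, with $|\p_1^j\chi_n|\le(Cn)^j$ for $0\le j\le n$; see \cite[Theorem 1.4.2]{Ho}. Leibniz's rule gives $\|\p_1^n(\chi_ng)\|_{L^2}\le(Cn)^n$. Hence
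\[
cN\e\le\|\p_1(\chi_ng)\|_{L^2}\le\|\chi_ng\|_{L^2}^{1-1/n}\|\p_1^n(\chi_ng)\|_{L^2}^{1/n}\le Cn\,\e^{1-1/n}.
\]
With $n=\lceil\log(1/\e)\rceil$, this yields $N\le CN^{a'q}$. Since $a'q<1$, this is false for large $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corF}]
The symbol $p(\xi)=\xi(\xi\coth(h\xi)-1/h)$ is real and odd, so Lemma \ref{lwp} holds. It remains to verify (P1)--(P3) with $d=a=1$.

The function $p$ is smooth and vanishes to third order at $0$. As $\xi\to+\infty$, it differs from $\xi^2-\xi/h$ by a term that decays exponentially with all its derivatives. On $\xi>0$ both of its factors are positive and increasing, so $p'>0$ there. This gives (P1).

Off the origin, the kernel is a constant multiple of $\p_x^2\coth(\pi x/(2h))$. This function is holomorphic and $O(|x|^{-3})$ in the sectors $|\arg(\pm x)|\le\pi/4$, and Cauchy's estimates give (P2).

Finally, $p$ is holomorphic in $\operatorname{Re}\xi>0$, and $p(\xi)=\xi^2+O(|\xi|)$ for $|\arg\xi|\le\theta_2<\pi/2$. This gives (P3).
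\end{proof}

\end{document}
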